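# Brownian bridges with wanderers without steepest descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take $n$ nonintersecting Brownian bridges from $0$ to $0$, together with $m$ further bridges whose endpoints are critically scaled. Adler, Ferrari and van Moerbeke proved that the edge of this system converges to the Airy process with $m$ wanderers. We give a short proof of their theorem. One argument covers any number of times, any point of the edge and any coincidences among the endpoints. It uses neither steepest descent nor any known asymptotics of Hermite polynomials. The generating function of these polynomials gives the limit of a Fourier transform, Mehler's formula gives the limit of its $L^2$-norm, and together they force strong convergence.

**Contents.** 1. Introduction. 2. Extended kernel for $n+m$ bridges. 3. Limit to the Airy function. 4. Limit to the Airy process with wanderers.

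## 1. Introduction

Let $x_1(t),\dots,x_{n+m}(t)$, $t\in[-1,1]$, be standard Brownian bridges conditioned as follows:

1. $x_1(t)>\dots>x_{n+m}(t)$ for $-1<t<1$;
2. the lowest $n$ paths start and end at $0$;
3. the top $m$ paths, the *wanderers*, start at $a_1\ge\dots\ge a_m>0$ and end at $b_1\ge\dots\ge b_m>0$.

We write $\mathbb P_{\rm ab}$ for their law. As usual, coinciding endpoints are understood as limits of distinct ones. Throughout, $m$ is fixed, $n\to\infty$, and
$$\varepsilon:=n^{-1/3}.$$

For $m=0$, the paths fill the region $|x|\le\sqrt{2n(1-t^2)}$, and near its boundary they are described by the Airy process of Prähofer and Spohn [17]. Moving the endpoints of $m$ paths on one side [1] produces the kernel of Baik, Ben Arous and Péché [3]. Adler, Ferrari and van Moerbeke [2] moved them on both sides, and obtained a kernel which Borodin and Péché [6] had found in directed percolation. Their theorem is an input to the work of Corwin and Hammond [7] and of Liechty, Nguyen and Remenik [13]. Dimitrov [9] constructs more general limits from percolation models. Those models have an exact double integral formula for the kernel, whereas the kernel of the bridges involves the inverse of an $m\times m$ matrix.

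To state the theorem, fix real numbers
$$\tilde a_m\le\dots\le\tilde a_1<\tilde b_1\le\dots\le\tilde b_m,$$
times $\tau_1<\dots<\tau_\ell$ and compact sets $E_1,\dots,E_\ell\subset\mathbb R$. Set
$$F(w,\xi):=e^{-w^3/3+\xi w},\qquad q(\tau;\xi,\xi'):=\frac{1}{\sqrt{4\pi\tau}}\exp\Big(-\frac{(\xi-\xi')^2}{4\tau}-\frac{\tau(\xi+\xi')}2+\frac{\tau^3}{12}\Big)$$
for $\tau>0$, and $q:=0$ for $\tau\le0$.

Pick $\tilde a_1<c<c'<\tilde b_1$. Let $\Gamma$ run along two rays from $e^{-2\pi \mathrm i/3}\infty$ through $c$ to $e^{2\pi \mathrm i/3}\infty$, and $\Gamma'$ along two rays from $e^{\pi \mathrm i/3}\infty$ through $c'$ to $e^{-\pi \mathrm i/3}\infty$. Define
$$
\begin{aligned}
K(\tau,\xi;\tau',\xi'):={}&-q(\tau'-\tau;\xi,\xi')\\
&+\frac1{(2\pi \mathrm i)^2}\int_\Gamma du\int_{\Gamma'}dv\,\frac{F(u-\tau',\xi')F(\tau-v,\xi)}{u-v}\prod_{j=1}^m\frac{(u-\tilde b_j)(v-\tilde a_j)}{(u-\tilde a_j)(v-\tilde b_j)} .
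\end{aligned}\tag{1.1}
$$
This is the kernel $K_m^{\tilde a,\tilde b}$ of [2], in the variables $u=\omega+\tau'$, $v=\tilde\omega+\tau$. The *Airy process with $m$ wanderers* is the determinantal process with this kernel. Its gap probability is the Fredholm determinant $\det(\mathbf 1-\chi_EK\chi_E)$ on $L^2(\{\tau_1,\dots,\tau_\ell\}\times\mathbb R)$, where $\chi_E(\tau_k,\xi)=\mathbf 1(\xi\in E_k)$.

**Theorem 1.1** ([2, Theorems 1.1 and 1.2]). *Let $a_i=\sqrt{2n}\,(1+\varepsilon\tilde a_i)$ and $b_i=\sqrt{2n}\,(1-\varepsilon\tilde b_i)$. Then*
$$\lim_{n\to\infty}\mathbb P_{\rm ab}\Big(x_i(\varepsilon\tau_k)\notin\sqrt{2n}+\frac{E_k-\tau_k^2}{\sqrt2\,n^{1/6}}\ \text{ for all }i,k\Big)=\det(\mathbf 1-\chi_EK\chi_E).$$

The same limit appears at every other point of the edge.

**Theorem 1.2** (Universality, [2, Theorem 1.3]). *Fix $t_0\in(-1,1)$ and let*
$$a_i=\sqrt{2n\,\frac{1+t_0}{1-t_0}}\,(1+\varepsilon\tilde a_i),\qquad b_i=\sqrt{2n\,\frac{1-t_0}{1+t_0}}\,(1-\varepsilon\tilde b_i),\qquad t_k=t_0+(1-t_0^2)\,\varepsilon\tau_k .$$
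*Then*
$$\lim_{n\to\infty}\mathbb P_{\rm ab}\Big(x_i(t_k)\notin\sqrt{2n(1-t_k^2)}\,\Big(1+\frac{E_k}{2n^{2/3}}\Big)\ \text{ for all }i,k\Big)=\det(\mathbf 1-\chi_EK\chi_E).$$

The only earlier proof known to us is the one in [2]. It applies steepest descent three times: to the Hermite kernel, to the functions attached to the wanderers, and to their inner products. It inverts a Cauchy matrix when the endpoints are distinct, starts again when they all coincide, and recomputes the asymptotics for $t_0\neq0$.

The main new step here is Lemma 3.2. It derives the convergence of the Hermite functions to the Airy function, in $L^2$ *with respect to the degree*, from two Taylor expansions and Fatou's lemma. The limits of the Hermite kernel and of the wanderer functions then follow by continuity of the scalar product. In particular, the case $m=0$ is proved along the way. Two choices dispose of the rest. We use stationary coordinates, in which $t_0$ disappears, and a basis whose matrix of inner products tends to the identity, whatever the multiplicities.

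Several ingredients are borrowed. The splitting of the kernel into a Hermite part and a part of rank $m$, built from tails of the generating function, comes from [2]. The stationary coordinates are classical; see [1]. The rational functions (2.10) are a biorthogonal form of the Takenaka–Malmquist system, familiar from rational interpolation [18]. Their one-sided version occurs in [3], and for coinciding endpoints they appear, after the limit, in [2, Section 4.2].

Closest in spirit to Lemma 3.2 is the work of Dean, Le Doussal, Majumdar and Schehr [8], who obtain the Airy kernel by expanding Mehler's formula under an inverse Laplace transform, without estimating the remainder. Bornemann [4], following Borodin and Olshanski [5], avoids Hermite asymptotics by spectral theory. He obtains strong operator convergence, and points out that gap probabilities require more. Nica and Ortmann [14] give an elementary account of the Hermite asymptotics based on Laplace's method.

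Theorems 1.1 and 1.2 are proved together in Section 4. The limits $m\to\infty$ of the kernel (1.1), also studied in [2], are a separate question and are not considered here.

## 2. Extended kernel for $n+m$ bridges

This section is exact: we put the kernel of the finite system in a form suited to the limit. We start from three classical facts.

*The Karlin–McGregor formula* [12]. Let $N=n+m$ and $p(x,x';t)=(2\pi t)^{-1/2}e^{-(x-x')^2/2t}$. The positions $x^k_1,\dots,x^k_N$ at times $t_1<\dots<t_\ell$ have joint density proportional to the product of $N\times N$ determinants
$$\det\big[U_i(x^1_j)\big]\ \prod_{k=1}^{\ell-1}\det\big[W_k(x^k_i,x^{k+1}_j)\big]\ \det\big[V_i(x^\ell_j)\big].\tag{2.1}$$
Here $W_k=p(\cdot,\cdot\,;t_{k+1}-t_k)$. By l'Hôpital's rule, a starting point $a$ of multiplicity $r$ contributes the functions $\partial_a^{\,j}p(a,\cdot\,;1+t_1)$, $0\le j<r$, to the list of the $U_i$. The $V_i$ come in the same way from $p(\cdot,b;1-t_\ell)$. Only the spans of the $U_i$ and of the $V_i$ matter.

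*The Eynard–Mehta theorem* [10, 11]. Given a probability density proportional to an expression (2.1), regard the $W_k$ as integral operators and put
$$W_{k,k'}=W_k\cdots W_{k'-1},\qquad U_i^k=U_iW_{1,k},\qquad V_i^k=W_{k,\ell}V_i,$$
all integrals being assumed absolutely convergent. Then the matrix $B_{ij}=\int U_i^kV_j^k$, which does not depend on $k$, is invertible. The points form a determinantal process, whose kernel at $(k,x;k',x')$ is
$$-W_{k,k'}(x,x')\,\mathbf 1(k<k')+\sum_{i,j=1}^NV_i^k(x)\,(B^{-1})_{ij}\,U_j^{k'}(x').\tag{2.2}$$

*Two identities for Hermite functions* [15, §§18.12, 18.18]. The functions $h_\nu(y)=(\sqrt{2\pi}\,\nu!)^{-1/2}\mathit{He}_\nu(y)e^{-y^2/4}$, $\nu\ge0$, are orthonormal in $L^2(\mathbb R)$. Their generating function is
$$\sum_{\nu\ge0}\frac{z^\nu}{\sqrt{\nu!}}\,h_\nu(y)=(2\pi)^{-1/4}e^{zy-z^2/2-y^2/4},\tag{2.3}$$
and Mehler's formula states that, for $s>0$,
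$$M_s(y,y'):=\sum_{\nu\ge0}e^{-(\nu+\frac12)s}h_\nu(y)h_\nu(y')=\frac1{\sqrt{4\pi\sinh s}}\exp\Big(-\frac{(y^2+y'^2)\cosh s-2yy'}{4\sinh s}\Big).\tag{2.4}$$

We now fix the coordinates. With $s_0=\operatorname{artanh}t_0$, define $\sigma,\xi,\alpha_i,\beta_i$ by
$$
\begin{gathered}
t=\tanh(s_0+\varepsilon\sigma),\qquad x=y\sqrt{(1-t^2)/2},\qquad y=2\sqrt n+\sqrt\varepsilon\,\xi,\\
a_i=\sqrt{2n}\,e^{s_0+\varepsilon\alpha_i},\qquad b_i=\sqrt{2n}\,e^{-s_0-\varepsilon\beta_i}.
\end{gathered}\tag{2.5}
$$
Let $\sigma_k$ correspond to $t_k$; in Theorem 1.1 we take $t_0=0$ and $t_k=\varepsilon\tau_k$. In both theorems $e^{\varepsilon\alpha_i}=1+\varepsilon\tilde a_i$ and $e^{-\varepsilon\beta_i}=1-\varepsilon\tilde b_i$. Since $\tanh's_0=1-t_0^2$, we have
$$\alpha_i\to\tilde a_i,\qquad\beta_i\to\tilde b_i,\qquad\sigma_k\to\tau_k.\tag{2.6}$$

The degree is rescaled too. For $\lambda=(n-\nu)\varepsilon\in\varepsilon\mathbb Z$, put
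$$A_n(\xi,\lambda):=\varepsilon^{-1/4}h_\nu(y),\qquad\rho_n(\lambda):=\Big(\frac{n^\nu/\nu!}{n^n/n!}\Big)^{1/2},$$
both being $0$ if $\nu<0$. Sums over $\lambda$ always run over $\varepsilon\mathbb Z$. Orthonormality reads $\int A_n(\xi,\lambda)A_n(\xi,\lambda')\,d\xi=\delta_{\lambda\lambda'}/\varepsilon$. For $\tau>0$ and $w\in\mathbb C$, the identities (2.4) and (2.3) become
$$q_n(\tau;\xi,\xi'):=\varepsilon\sum_\lambda e^{\tau\lambda}A_n(\xi,\lambda)A_n(\xi',\lambda)=\sqrt\varepsilon\,e^{(n+\frac12)\varepsilon\tau}M_{\varepsilon\tau}(y,y'),\tag{2.7}$$
$$F_n(w,\xi):=\varepsilon\sum_\lambda e^{-w\lambda}\rho_n(\lambda)A_n(\xi,\lambda)=\kappa_n\,e^{zy-z^2/2-y^2/4-n/2-n\varepsilon w},\tag{2.8}$$
where $z=\sqrt n\,e^{\varepsilon w}$ and $\kappa_n=\big(n!\,e^n/(n^n\sqrt{2\pi n})\big)^{1/2}$. We set $q_n:=0$ for $\tau\le0$. We also need the tails
$$\varphi_n(w,\xi):=\varepsilon\sum_{\lambda\le0}e^{-w\lambda}\rho_n(\lambda)A_n(\xi,\lambda),\qquad G_n(w):=\varepsilon\sum_{\lambda\le0}e^{w\lambda}\rho_n(\lambda)^2.\tag{2.9}$$
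Because of the factorial in $\rho_n$, these series converge locally uniformly in $w\in\mathbb C$, the first one both pointwise and in $L^2(d\xi)$.

Finally, for $1\le j\le m$, introduce the rational functions
$$R_j(u):=\prod_{i\le j}\frac{u-\beta_i}{u-\alpha_i},\qquad f_j(u):=\frac{R_{j-1}(u)}{u-\alpha_j},\qquad g_j(v):=\frac{\beta_j-\alpha_j}{(v-\beta_j)R_{j-1}(v)},\tag{2.10}$$
with $R_0=1$. Fix two positively oriented simple loops: $C$ around the $\tilde a_i$, lying to the left of $\Gamma$, and $C'$ around the $\tilde b_i$, lying to the right of $\Gamma'$. We take $n$ so large that $C$ encloses the $\alpha_i$ and $C'$ encloses the $\beta_i$.

**Proposition 2.1.** *In the coordinates $(\sigma,\xi)$, the bridges at the times $\sigma_1,\dots,\sigma_\ell$ form a determinantal process with kernel*
$$
\begin{aligned}
K_n(\sigma,\xi;\sigma',\xi')={}&-q_n(\sigma'-\sigma;\xi,\xi')+\varepsilon\sum_{\lambda>0}e^{(\sigma'-\sigma)\lambda}A_n(\xi,\lambda)A_n(\xi',\lambda)\\
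&+\sum_{i,j=1}^m\Psi_i(\sigma,\xi)\,(\mu^{-1})_{ij}\,\Phi_j(\sigma',\xi'),
\end{aligned}\tag{2.11}
$$
*where*
$$\Phi_j(\sigma,\xi)=\oint_C\frac{dw}{2\pi \mathrm i}\,f_j(w)\,\varphi_n(w-\sigma,\xi),\qquad\Psi_j(\sigma,\xi)=\oint_{C'}\frac{dw'}{2\pi \mathrm i}\,g_j(w')\,\varphi_n(\sigma-w',\xi),$$
$$\mu_{ij}=\oint_C\frac{dw}{2\pi \mathrm i}\oint_{C'}\frac{dw'}{2\pi \mathrm i}\,f_i(w)\,g_j(w')\,G_n(w'-w).$$

*Proof.* Write $t=\tanh s$ and $t'=\tanh s'$, so that $x=y/(\sqrt2\cosh s)$. Up to smooth positive factors which do not depend on $y,y'$,
$$
\begin{aligned}
p(a,x;1+t)&\propto e^{ty^2/4}\,\exp\big(ae^{-s}y/\sqrt2-y^2/4\big),\\
p(x,x';t'-t)&\propto e^{-ty^2/4}\,M_{s'-s}(y,y')\,e^{t'y'^2/4},\\
p(x,b;1-t)&\propto e^{-ty^2/4}\,\exp\big(be^{s}y/\sqrt2-y^2/4\big).
\end{aligned}
$$
For the middle line, put $\delta=s'-s$ and use
$$t'-t=\frac{\sinh\delta}{\cosh s\cosh s'},\qquad\frac{\cosh s'}{\cosh s}=\cosh\delta+t\sinh\delta,\qquad\frac{\cosh s}{\cosh s'}=\cosh\delta-t'\sinh\delta.$$
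The factors $e^{\pm ty^2/4}$ cancel in (2.1). Hence the density in the variables $\xi$ is again of the form (2.1), with $W_k=q_n(\sigma_{k+1}-\sigma_k;\cdot,\cdot)$.

Next we identify the span of the new $U_i$. The $n$-fold starting point $0$ contributes $y^\nu e^{-y^2/4}$ for $\nu<n$, or equivalently $A_n(\cdot,\lambda)$ for $0<\lambda\le n\varepsilon$. At time $t_1$ we have $a_ie^{-s}/\sqrt2=\sqrt n\,e^{\varepsilon(\alpha_i-\sigma_1)}$. So, by (2.8), a point $a_i$ of multiplicity $r$ contributes the $w$-derivatives of orders $0,\dots,r-1$ of $F_n(w-\sigma_1,\cdot)$ at $w=\alpha_i$. Modulo the first $n$ functions, $F_n$ may be replaced by $\varphi_n$.

These derivatives are obtained by integrating over $C$ against $(w-\alpha_i)^{-1},\dots,(w-\alpha_i)^{-r}$. There are $m$ such partial fractions in all. The functions $f_1,\dots,f_m$ lie in their span, and are independent because $f_j$ has exactly $j$ poles, counted with multiplicity. The same argument applies to the $V_i$ and the $g_j$. We may therefore choose the bases
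$$
\begin{aligned}
U:&\quad \sqrt\varepsilon\,e^{\sigma\lambda}A_n(\cdot,\lambda)\ \ (0<\lambda\le n\varepsilon),&&\Phi_j(\sigma,\cdot)\ \ (1\le j\le m),&&\text{at }\sigma=\sigma_1,\\
V:&\quad \sqrt\varepsilon\,e^{-\sigma\lambda}A_n(\cdot,\lambda)\ \ (0<\lambda\le n\varepsilon),&&\Psi_j(\sigma,\cdot)\ \ (1\le j\le m),&&\text{at }\sigma=\sigma_\ell.
\end{aligned}
$$

The symmetric operator $q_n(\tau)$ multiplies $A_n(\cdot,\lambda)$ by $e^{\tau\lambda}$. Thus $W_{k,k'}=q_n(\sigma_{k'}-\sigma_k)$ for $k<k'$, and $U^k,V^k$ are the same two lists taken at $\sigma=\sigma_k$. Since $\varphi_n$ involves only $\lambda\le0$, and since $\int\varphi_n(w-\sigma,\xi)\varphi_n(\sigma-w',\xi)\,d\xi=G_n(w'-w)$, orthonormality gives $B=\mathbf 1_n\oplus\mu$. Now (2.2) is (2.11). ∎

## 3. Limit to the Airy function

All the asymptotic analysis is contained in this section. We begin with the explicit quantities. From now on, a function on $\varepsilon\mathbb Z$ is extended to $\mathbb R$ as a step function, constant on each interval $(\lambda-\varepsilon,\lambda]$. Then $\varepsilon\sum_{\lambda>0}$ and $\varepsilon\sum_{\lambda\le0}$ are the integrals over the two half-lines.

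**Lemma 3.1.** *One has $0\le\rho_n\le1$. Moreover, locally uniformly in all the variables,*
$$F_n(w,\xi)\to F(w,\xi),\qquad q_n(\tau;\xi,\xi')\to q(\tau;\xi,\xi')\ \ (\tau>0),\qquad G_n(w)\to\frac1w\ \ (\operatorname{Re}w>0).$$

*Proof.* By Stirling's formula, $\kappa_n\to1$. The exponent in (2.8) equals
$$n\Big(2e^{\varepsilon w}-\tfrac12e^{2\varepsilon w}-\tfrac32-\varepsilon w\Big)+\xi\,\frac{e^{\varepsilon w}-1}\varepsilon-\frac{\varepsilon\xi^2}4=-\frac{w^3}3+\xi w+O(\varepsilon),$$
which gives the first limit.

Since $(y+y')^2/8=2n+(\xi+\xi')/\varepsilon+O(\varepsilon)$ and $(y-y')^2=\varepsilon(\xi-\xi')^2$, the exponent of $M_{\varepsilon\tau}(y,y')$ in (2.4) equals
$$-\frac{(y+y')^2}8\tanh\frac{\varepsilon\tau}2-\frac{(y-y')^2}8\coth\frac{\varepsilon\tau}2=-n\varepsilon\tau+\frac{\tau^3}{12}-\frac{\tau(\xi+\xi')}2-\frac{(\xi-\xi')^2}{4\tau}+O(\varepsilon^2).$$
Inserting this in (2.7) gives the second limit.

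Finally, $\rho_n\le1$ because $n^\nu/\nu!$ is largest at $\nu=n$. For $\lambda=-j\varepsilon\le0$,
$$\rho_n(\lambda)^2=\prod_{i=1}^j\Big(1+\frac in\Big)^{-1}\ge e^{-j^2/n}=e^{-\varepsilon\lambda^2}.$$
By dominated convergence, $G_n(w)\to\int_{-\infty}^0e^{w\lambda}d\lambda=1/w$. ∎

Recall the integral representation [15, §9.5]
$$\operatorname{Ai}(\xi)=\frac1{2\pi \mathrm i}\int F(w,\xi)\,dw,\tag{3.1}$$
where the path is any real translate of $\Gamma$, or any upward line $\operatorname{Re}w=-\theta<0$.

**Lemma 3.2.** *Let $\theta>0$ and $\xi_n\to\xi$. Let $\gamma_n$ be the step function with values $e^{\theta\lambda}A_n(\xi_n,\lambda)$, and let $\gamma(\lambda)=e^{\theta\lambda}\operatorname{Ai}(\xi+\lambda)$. Then both $\gamma_n$ and $\rho_n\gamma_n$ converge to $\gamma$ in $L^2(\mathbb R)$.*

*Proof.* Write $\widehat\gamma(r)=\int e^{-\mathrm ir\lambda}\gamma(\lambda)\,d\lambda$. Formula (3.1) on the line $\operatorname{Re}w=-\theta$ says that $\widehat\gamma(r)=F(-\theta+\mathrm ir,\xi)$. By (2.8) and Lemma 3.1, for every $r\ne0$,
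$$\widehat{\rho_n\gamma_n}(r)=\frac{e^{\mathrm ir\varepsilon}-1}{\mathrm ir\varepsilon}\,F_n(-\theta+\mathrm ir,\xi_n)\longrightarrow\widehat\gamma(r).\tag{3.2}$$
By Plancherel's theorem,
$$\|\gamma\|^2=\frac1{2\pi}\int_{\mathbb R}e^{2\theta^3/3-2\theta\xi-2\theta r^2}\,dr=\frac{e^{2\theta^3/3-2\theta\xi}}{\sqrt{8\pi\theta}}=q(2\theta;\xi,\xi),$$
which is a case of an identity of Okounkov [16]. Hence, by (2.7) and Lemma 3.1,
$$\|\rho_n\gamma_n\|^2\le\|\gamma_n\|^2=q_n(2\theta;\xi_n,\xi_n)\longrightarrow\|\gamma\|^2.\tag{3.3}$$

Now use F. Riesz's lemma: if $u_n\to u$ almost everywhere and $\limsup\|u_n\|\le\|u\|<\infty$, then $u_n\to u$ in $L^2$. (It is Fatou's lemma applied to $2|u_n|^2+2|u|^2-|u_n-u|^2\ge0$.) By (3.2) and (3.3), it applies to the Fourier transforms, so $\rho_n\gamma_n\to\gamma$ in $L^2$. Lastly, $(1-\rho_n)^2\le1-\rho_n^2$ gives
$$\|\gamma_n-\rho_n\gamma_n\|^2\le\|\gamma_n\|^2-\|\rho_n\gamma_n\|^2\longrightarrow0.\qquad∎$$

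Strong convergence allows us to cut the sums (2.7) and (2.8) at $\lambda=0$.

**Corollary 3.3.** *Locally uniformly in $\tau,\xi,\xi'\in\mathbb R$ and $w\in\mathbb C$,*
$$\varepsilon\sum_{\lambda>0}e^{\tau\lambda}A_n(\xi,\lambda)A_n(\xi',\lambda)\longrightarrow\int_0^\infty e^{\tau\lambda}\operatorname{Ai}(\xi+\lambda)\operatorname{Ai}(\xi'+\lambda)\,d\lambda,\tag{3.4}$$
$$\varphi_n(w,\xi)\longrightarrow\varphi(w,\xi):=F(w,\xi)-\int_0^\infty e^{-w\lambda}\operatorname{Ai}(\xi+\lambda)\,d\lambda.\tag{3.5}$$

*Proof.* The limits are continuous, so it suffices to prove convergence along convergent sequences of the parameters. We omit their index $n$. Choose $\theta>0$ such that $2\theta-\tau\ge1$ and $\theta+\operatorname{Re}w\ge1$ along the sequence. Let $\gamma_n,\gamma_n'$ be the functions of Lemma 3.2 for $\xi,\xi'$. The left sides of (3.4) and (3.5) are
$$\varepsilon\sum_{\lambda>0}e^{-(2\theta-\tau)\lambda}\,\gamma_n\gamma_n'\qquad\text{and}\qquad F_n(w,\xi)-\varepsilon\sum_{\lambda>0}e^{-(\theta+w)\lambda}\,\rho_n\gamma_n.$$
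On $(0,\infty)$, the two exponential step functions are bounded by $e^{-\lambda}$, and they converge both uniformly and in $L^2$. By Lemma 3.2, $\gamma_n\gamma_n'\to\gamma\gamma'$ in $L^1$ and $\rho_n\gamma_n\to\gamma$ in $L^2$. Together with $F_n\to F$, this proves both limits. ∎

## 4. Limit to the Airy process with wanderers

In this section we pass to the limit in (2.11) and recognize the result as (1.1). Let $\tilde R_j,\tilde f_j,\tilde g_j$ be the functions (2.10) with $\tilde a_i,\tilde b_i$ in place of $\alpha_i,\beta_i$. By (2.6), $f_j\to\tilde f_j$ uniformly on $C$ and $g_j\to\tilde g_j$ uniformly on $C'$. Since $\tilde f_j$ and $\tilde g_j$ vanish at infinity, Cauchy's formula gives
$$\oint_C\frac{dw}{2\pi \mathrm i}\,\frac{\tilde f_j(w)}{u-w}=\tilde f_j(u),\qquad\oint_{C'}\frac{dw'}{2\pi \mathrm i}\,\frac{\tilde g_j(w')}{v-w'}=\tilde g_j(v)\tag{4.1}$$
for $u$ outside $C$ and $v$ outside $C'$.

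**Lemma 4.1.** *One has*
$$\oint_{C'}\frac{dv}{2\pi \mathrm i}\,\tilde f_i(v)\tilde g_j(v)=\delta_{ij}\qquad\text{and}\qquad\frac1{u-v}+\sum_{j=1}^m\tilde f_j(u)\tilde g_j(v)=\frac1{u-v}\,\frac{\tilde R_m(u)}{\tilde R_m(v)}.$$

*Proof.* If $i>j$, the product $\tilde f_i\tilde g_j$ has no pole inside $C'$. If $i<j$, it has no pole outside $C'$ and is $O(v^{-2})$ at infinity. If $i=j$, it equals $(\tilde b_j-\tilde a_j)/\big((v-\tilde a_j)(v-\tilde b_j)\big)$, with residue $1$ at $\tilde b_j$. This proves the first identity. The second is a telescoping sum, because
$$\frac{\tilde R_j(u)}{\tilde R_j(v)}-\frac{\tilde R_{j-1}(u)}{\tilde R_{j-1}(v)}=\frac{\tilde R_{j-1}(u)}{\tilde R_{j-1}(v)}\cdot\frac{(\tilde b_j-\tilde a_j)(u-v)}{(u-\tilde a_j)(v-\tilde b_j)}=(u-v)\,\tilde f_j(u)\tilde g_j(v).\qquad∎$$

**Proposition 4.2.** *For $1\le k,k'\le\ell$, locally uniformly in $\xi,\xi'$,*
$$K_n(\sigma_k,\xi;\sigma_{k'},\xi')\longrightarrow K(\tau_k,\xi;\tau_{k'},\xi').$$

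*Proof.* Write $\tau=\tau_k$ and $\tau'=\tau_{k'}$. We first express the functions in Corollary 3.3 as contour integrals. For $w$ to the left of $\Gamma$,
$$e^{\tau'\lambda}\operatorname{Ai}(\xi'+\lambda)=\int_\Gamma\frac{du}{2\pi \mathrm i}\,F(u-\tau',\xi')\,e^{u\lambda},\qquad\varphi(w-\tau',\xi')=\int_\Gamma\frac{du}{2\pi \mathrm i}\,\frac{F(u-\tau',\xi')}{u-w}.\tag{4.2}$$
The first formula is (3.1). For the second, translate $\Gamma$ to the left until $\operatorname{Re}u<\operatorname{Re}w$ on it, which picks up the residue $F(w-\tau',\xi')$. Then insert $1/(u-w)=-\int_0^\infty e^{(u-w)\lambda}d\lambda$ and use the first formula. Here and below, the cubic exponential decay of $F$ along the rays justifies moving contours and exchanging integrals.

Changing the signs of $u$, $w$ and the time gives, for $w'$ to the right of $\Gamma'$,
$$e^{-\tau\lambda}\operatorname{Ai}(\xi+\lambda)=-\int_{\Gamma'}\frac{dv}{2\pi \mathrm i}\,F(\tau-v,\xi)\,e^{-v\lambda},\qquad\varphi(\tau-w',\xi)=\int_{\Gamma'}\frac{dv}{2\pi \mathrm i}\,\frac{F(\tau-v,\xi)}{v-w'}.\tag{4.3}$$

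Now consider the three terms of (2.11). The first vanishes if $k\ge k'$, and otherwise tends to $-q(\tau'-\tau;\xi,\xi')$ by Lemma 3.1.

For the second, apply (3.4), insert (4.2) and (4.3), and integrate over $\lambda$, using $\operatorname{Re}(u-v)\le c-c'<0$. The limit is
$$\int_\Gamma\frac{du}{2\pi \mathrm i}\int_{\Gamma'}\frac{dv}{2\pi \mathrm i}\,\frac{F(u-\tau',\xi')F(\tau-v,\xi)}{u-v}.$$

For the third, note that $\operatorname{Re}(w'-w)\ge c'-c>0$ on $C\times C'$, so $G_n(w'-w)\to1/(w'-w)$ uniformly there. By (4.1) and Lemma 4.1, $\mu_{ij}\to\delta_{ij}$, and hence $\mu^{-1}\to\mathbf 1_m$. By (3.5) and (4.1)–(4.3),
$$\Phi_j(\sigma_{k'},\xi')\to\int_\Gamma\frac{du}{2\pi \mathrm i}\,F(u-\tau',\xi')\tilde f_j(u),\qquad\Psi_j(\sigma_k,\xi)\to\int_{\Gamma'}\frac{dv}{2\pi \mathrm i}\,F(\tau-v,\xi)\tilde g_j(v).$$
The last two terms of (2.11) together therefore tend to
$$\int_\Gamma\frac{du}{2\pi \mathrm i}\int_{\Gamma'}\frac{dv}{2\pi \mathrm i}\,F(u-\tau',\xi')F(\tau-v,\xi)\Big(\frac1{u-v}+\sum_{j=1}^m\tilde f_j(u)\tilde g_j(v)\Big).$$
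By Lemma 4.1, this is the double integral in (1.1). All the limits used are locally uniform in $\xi,\xi'$. ∎

*Proof of Theorems 1.1 and 1.2.* By (2.5), $x=\sqrt{2n(1-t^2)}\,(1+\varepsilon^2\xi/2)$. So the event in Theorem 1.2 says that, for every $k$, no point at time $\sigma_k$ has $\xi\in E_k$. By Proposition 2.1, its probability is the Fredholm series
$$\sum_{r\ge0}\frac{(-1)^r}{r!}\sum_{k_1,\dots,k_r=1}^\ell\int_{E_{k_1}\times\dots\times E_{k_r}}\det\big[K_n(\sigma_{k_i},\xi_i;\sigma_{k_j},\xi_j)\big]_{i,j=1}^r\,d\xi_1\cdots d\xi_r.$$
By Proposition 4.2, each term converges to the corresponding term for $K$. By Hadamard's inequality, the $r$th term is bounded by $L^rr^{r/2}/r!$, with $L$ independent of $n$ and $r$. The series thus converges to $\det(\mathbf 1-\chi_EK\chi_E)$, which proves Theorem 1.2.

In Theorem 1.1, the forbidden positions at time $t_k=\varepsilon\tau_k$ are $\sqrt{2n}\,\big(1+\varepsilon^2(\eta-\tau_k^2)/2\big)$ with $\eta\in E_k$. Their coordinate $\xi$ is the affine function
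$$\xi=\frac2{\varepsilon^2}\bigg(\frac{1+\varepsilon^2(\eta-\tau_k^2)/2}{\sqrt{1-\varepsilon^2\tau_k^2}}-1\bigg)=\big(1+O(\varepsilon^2)\big)\,\eta+O(\varepsilon^2).$$
Written in the variables $\eta$, with its Jacobian, the kernel therefore still converges to $K$ locally uniformly, and the same argument applies. ∎

**Remark 4.3.** The existence of the limiting process was not assumed. On compact sets, the $r$-point correlation functions converge uniformly and are bounded by $L^rr^{r/2}$. By the method of moments, the rescaled point processes converge in law to a determinantal process with kernel $K$. The limit in both theorems is its gap probability.
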